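\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\bN}{\mathbf N}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{\Large\bf Essential Norms of Slice Regular Composition Operators on Quaternionic Hardy and Bergman Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

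\begin{center}
\begin{minipage}{14cm}\small
\noindent{\bf Abstract}\quad
We compute the essential norm of the composition operator induced by an arbitrary slice regular self-map of the quaternionic unit ball. On the Hardy space it is given by a matrix form of Shapiro's counting function formula, and also by the singular masses of matrix Clark measures. On each weighted Bergman space it is given by the angular derivatives at the boundary points that commute with their images. We also show that compactness does not depend on the exponent $0<p<\infty$, and we characterize membership in every Schatten class. Compactness and Schatten class membership depend only on the eigenvalues of the matrix symbol, in contrast with the Fock space theory. The proofs apply to contractive matrix symbols of any size.
\end{minipage}
\end{center}

\section{Introduction}

A holomorphic self-map $\varphi$ of the unit disk $\D$ induces a bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy and Bergman spaces, and much of the theory has grown out of the question of its compactness. Shapiro \cite{Sh} proved that on $H^2$
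\[
\|C_\varphi\|_e^2=\limsup_{|w|\to1}\frac{N_\varphi(w)}{\log(1/|w|)},
\]
where $N_\varphi$ is the Nevanlinna counting function. Following work of Sarason \cite{Sa} and Shapiro and Sundberg \cite{SS}, Cima and Matheson \cite{CiM} identified this number with the largest singular mass of the Clark measures of $\varphi$; see also \cite{NS}. On Bergman spaces, MacCluer and Shapiro \cite{MS} showed that compactness is equivalent to the absence of finite angular derivatives. Essential norms on these spaces are studied in \cite{Sh,PC,KM}. Luecking and Zhu \cite{LZ} characterized membership in the Schatten classes.

Let $\B$ be the unit ball of the quaternions $\mathbb H$. The pointwise composition of slice regular functions is usually not slice regular. Ren and Wang \cite{RW} therefore introduced the operator
\[
C_\psi^\bullet f=f\bullet\psi=\sum_{k\ge0}\psi^{\star k}a_k,\qquad f(q)=\sum_{k\ge0}q^ka_k,
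\]
where $\star$ is the regular product, and proved a Littlewood subordination principle for it. Weighted versions are studied in \cite{HW,LL}. When $\psi$ maps some complex slice into itself, $C_\psi^\bullet$ reduces to a classical composition operator, and compactness results such as those of \cite{KuM,LL} assume this.

Lin, Lu and Zu \cite{LLZ} recently dispensed with that assumption on Fock spaces. They replaced $\psi$ by a holomorphic $2\times2$ matrix function $\Psi$ and characterized boundedness and compactness by testing on kernels. They also showed that the eigenvalues of $\Psi$ do not decide either property. On the ball, to our knowledge, no analogue of the classical theorems above was known for general symbols. We prove such analogues here, with exact constants.

Let $\Sp$ be the sphere of imaginary units. Fix orthogonal $I,J\in\Sp$ and identify $\C$ with $\mathbb R+I\mathbb R$. For $z=x+Iy$ and $L\in\Sp$ write $z_L=x+Ly$. Let $\psi:\B\to\B$ be slice regular, with restriction $P+QJ$ to $\D$. The matrix symbol of \cite{LLZ} is
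\[
\Psi=\begin{pmatrix}P&Q\\-Q^\#&P^\#\end{pmatrix},\qquad P^\#(z)=\overline{P(\bar z)} .
\]
It satisfies $\|\Psi(z)\|<1$ on $\D$. For $\zeta\in\T=\partial\D$, the \emph{Clark measure} $\sigma_\zeta$ is the positive matrix measure on $\T$ whose Poisson integral is $\re[(\zeta+\Psi)(\zeta-\Psi)^{-1}]$. Its singular part is denoted by $\sigma_\zeta^s$.

Let $w\in\D$ not be an eigenvalue of $\Psi(0)$. For $\gamma\ge1$ put
\[
N_\gamma(w)=\sum_{\det(\Psi(z)-w)=0}\Bigl(\log\frac1{|z|}\Bigr)^\gamma,\qquad N=N_1,
\]
counting multiplicities. The points $z$ that occur are those with $\psi(z_L)=w_L$ for some $L\in\Sp$. Thus only points that share a slice with their image are counted. Let $B_w$ be an inner matrix function such that $B_wH^2(\C^2)$ consists of the $g\in H^2(\C^2)$ for which $(\Psi-w)^{-1}g$ has no poles. We define the \emph{matrix counting function} by
\[
\bN(w)=-\tfrac12\log\bigl(B_w(0)B_w(0)^*\bigr).
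\]
It is a positive matrix with trace $N(w)$. Finally, $k_a$ denotes the normalized reproducing kernel at $a\in\B$ of the space under consideration.

\begin{theorem}\label{thm:H}
For every slice regular $\psi:\B\to\B$, the essential norm of $C_\psi^\bullet$ on $H^2(\B)$ satisfies
\[
\|C_\psi^\bullet\|_e^2
=\limsup_{|w|\to1}\frac{\|\bN(w)\|}{\log(1/|w|)}
=\max_{\zeta\in\T}\|\sigma_\zeta^s(\T)\|
=\limsup_{|a|\to1}\|C_\psi^\bullet k_a\|^2 .
\]
In particular, $C_\psi^\bullet$ is compact if and only if $N(w)=o(\log(1/|w|))$ as $|w|\to1$.
\end{theorem}

For $\omega\in\partial\B$ define the angular derivative
\[
d(\omega)=\liminf_{r\to1}\frac{1-|\psi(r\omega)|}{1-r}.
\]
Given $\zeta,\xi\in\T$, consider the $L\in\Sp$ for which $d(\xi_L)<\infty$ and $\psi(r\xi_L)\to\zeta_L$ as $r\to1$. We shall see that this set is empty, a single point, or all of $\Sp$. In the last case we retain only two antipodal points, at which $d(\xi_L)$ is largest and smallest. Let $F_\zeta$ be the resulting set of pairs $(\xi,L)$. It is at most countable.

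\begin{theorem}\label{thm:B}
Let $\alpha>-1$ and $\gamma=\alpha+2$. For every slice regular $\psi:\B\to\B$, the essential norm of $C_\psi^\bullet$ on $A^2_\alpha(\B)$ satisfies
\[
\|C_\psi^\bullet\|_e^2
=\max_{\zeta\in\T}\frac12\Biggl(\sum_{(\xi,L)\in F_\zeta}\frac1{d(\xi_L)^\gamma}
+\Biggl|\sum_{(\xi,L)\in F_\zeta}\frac L{d(\xi_L)^\gamma}\Biggr|\Biggr)
=\limsup_{|a|\to1}\|C_\psi^\bullet k_a\|^2 .
\]
In particular, $C_\psi^\bullet$ is compact if and only if there is no $\omega\in\partial\B$ with $d(\omega)<\infty$ at which $\psi$ has a radial limit that commutes with $\omega$.
\end{theorem}

The commutation condition cannot be dropped, so the literal analogue of the MacCluer--Shapiro theorem is false; see Example~\ref{ex}.

\begin{theorem}\label{thm:S}
Let $\psi:\B\to\B$ be slice regular and $0<p<\infty$. Put $X^p=H^p(\B)$ if $\gamma=1$, and $X^p=A^p_{\gamma-2}(\B)$ if $\gamma>1$.

\smallskip\noindent\textup{(i)} The operator $C_\psi^\bullet$ is bounded on $X^p$. It is compact on $X^p$ if and only if it is compact on $X^2$.

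\smallskip\noindent\textup{(ii)} It belongs to the Schatten class $\mathfrak S_p(X^2)$ if and only if, for some $r_0<1$,
\[
\int_{r_0<|w|<1}\Bigl(\frac{N_\gamma(w)}{(1-|w|)^\gamma}\Bigr)^{p/2}\frac{\mathrm dm_2(w)}{(1-|w|)^2}<\infty .
\]

\smallskip\noindent\textup{(iii)} Compactness and Schatten class membership depend only on $\tr\Psi$ and $\det\Psi$.
\end{theorem}

The classical proofs change variables in an area integral, and no such substitution is available for $\sum\Psi^ka_k$. On the Hardy space we use instead the positivity of the Poisson kernel of a contraction. The Bergman spaces are harder, because an atom of a Clark measure is a matrix whose eigenvalues act at different scales. Two facts overcome this difficulty. First, when $\zeta$ moves, an atom of $\sigma_\zeta$ splits into almost disjoint pieces, one for each eigenspace. Second, on the eigenspace with eigenvalue $s$, the operator asymptotically cannot divide the degree of a monomial by more than $s$.

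The paper makes three contributions.
\begin{enumerate}
\item It gives exact essential norms on the Hardy space and all standard weighted Bergman spaces, for every slice regular symbol.
\item It proves these formulas for all contractive $n\times n$ matrix symbols, and introduces the counting function needed in that generality.
\item It shows that, on the ball, compactness and Schatten class membership are determined by the eigenvalues of the symbol.
\end{enumerate}

Section~\ref{sec:pre} sets up the matrix model. Section~\ref{sec:ess} proves Theorems~\ref{thm:H} and~\ref{thm:B}, and Section~\ref{sec:app} proves Theorem~\ref{thm:S}.

We write $m$ for normalized arc length on $\T$ and $m_2$ for area. Scalars are identified with scalar matrices, and projections are orthogonal. Constants implied by $\lesssim$ may depend on the symbol, $n$, $p$ and $\gamma$.

\section{Preliminaries}\label{sec:pre}

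\subsection{Hardy and Bergman spaces}

The slice regular functions on $\B$ are the sums of convergent series $\sum q^ka_k$ with $a_k\in\mathbb H$, and $\star$ is the Cauchy product of such series \cite{GSS}.

Let $\rho_1$ be the unit mass at $r=1$. For $\gamma>1$ let $\mathrm d\rho_\gamma=2(\gamma-1)(1-r^2)^{\gamma-2}r\dd r$ on $[0,1)$. Let $V_\gamma$ be the image of $\rho_\gamma\times m$ under $(r,\xi)\mapsto r\xi$. Write $f_r(z)=f(rz)$ and $E=\C^n$. The space $\cH^p_\gamma(E)$ consists of the holomorphic $f:\D\to E$ with
\[
\|f\|_{p,\gamma}^p=\sup_{r<1}\int|f_r|^p\dd V_\gamma<\infty .
\]
The same condition on the restriction of a slice regular function to $\D$ defines $H^p(\B)$ for $\gamma=1$ and $A^p_{\gamma-2}(\B)$ for $\gamma>1$; compare \cite{dFGS}.

For $p=2$ we abbreviate the norm to $\|f\|_\gamma$, so that $\|\cdot\|_1$ is the $H^2$ norm. In both settings
\[
\|f\|_\gamma^2=\sum\beta_k|a_k|^2,\qquad \beta_k=\frac{k!\,\Gamma(\gamma)}{\Gamma(k+\gamma)}\sim\Gamma(\gamma)k^{1-\gamma}.
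\]
Let $\pi_x$ be the projection onto polynomials of degree at most $x$. Over $\C$ and over $\mathbb H$, the essential norm of an operator $R$ is $\lim_{x\to\infty}\|R(1-\pi_x)\|$. It is also the largest value of $\limsup\|Rf_k\|$ over weakly null sequences of unit vectors.

\subsection{Matrix realization}

Regard $\mathbb H$ as a right vector space over $\C$, and identify $v_1-Jv_2$ with $(v_1,v_2)^{\mathsf T}\in\C^2$. Left multiplication by $b\in\mathbb H$ is then a matrix whose adjoint is left multiplication by $\bar b$. If $\psi=\sum q^kb_k$, then $\Psi(z)v=\sum b_kvz^k$.

For $f=\sum q^ka_k$ put $\hat f(z)=\sum a_kz^k\in\C^2$. If $f=F+GJ$ on $\D$, then $\hat f=(F,-G^\#)^{\mathsf T}$. Hence $f\mapsto\hat f$ is an isomorphism of the quaternionic space onto $\cH^p_\gamma(\C^2)$, and it is isometric for $p=2$. Since $\widehat{\psi\star f}=\Psi\hat f$,
\begin{equation}\label{eq:real}
\widehat{f\bullet\psi}=\sum_k\Psi^ka_k .
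\end{equation}

For a unit quaternion $v$ put $L_v=vIv^{-1}$, so that $vzv^{-1}=z_{L_v}$. Then
\begin{equation}\label{eq:adj}
\Psi(z)^*v=\sum\bar b_kv\bar z^k=\overline{\psi(z_{L_v})}\,v .
\end{equation}
Thus $\|\Psi(z)\|=\max_L|\psi(z_L)|<1$, and $w$ is an eigenvalue of $\Psi(z)$ exactly when $\psi(z_L)=w_L$ for some $L$. For unit vectors $u,v$ we have
\begin{equation}\label{eq:hopf}
|\langle u,v\rangle_{\C^2}|^2=\tfrac12(1+L_u\cdot L_v).
\end{equation}
Indeed, left multiplication by $\bar v$ reduces this to $v=1$, where $L_u\cdot I=|u_1|^2-|u_2|^2$. So $v\mapsto L_v$ identifies complex lines with points of $\Sp$, and orthogonal lines with antipodal points. Finally, for $a=w_{L_v}$,
\begin{equation}\label{eq:ker}
\widehat{k_av}=\kappa_wv,\qquad \kappa_w(z)=(1-|w|^2)^{\gamma/2}(1-\bar wz)^{-\gamma}.
\end{equation}

\emph{From now on $\Psi$ is any holomorphic $n\times n$ matrix function with $\|\Psi(z)\|<1$ on $\D$.} The objects $\sigma_\zeta$, $N_\gamma$, $B_w$ and $\bN$ are defined as in the introduction. For $E$-valued $f=\sum a_kz^k$ and a matrix $T$ we write
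\[
f[T]=\sum T^ka_k,\qquad (Cf)(z)=f[\Psi(z)] .
\]
For scalar $\phi$ one has $(\phi f)[T]=\phi(T)f[T]$. By \eqref{eq:real}, $C^\bullet_\psi$ is a special case of $C$ with $n=2$. The singular values of $C$ are then those of $C_\psi^\bullet$, each repeated twice.

\subsection{The Poisson kernel and Clark measures}

For a contraction $T$ put $D_T=(1-T^*T)^{1/2}$. If $\zeta\in\T$ is not an eigenvalue of $T$, let
\[
\cP(T,\zeta)=\re\bigl[(\zeta+T)(\zeta-T)^{-1}\bigr]=(1-\zeta T^*)^{-1}D_T^2(1-\bar\zeta T)^{-1}\ge0 .
\]
If $T$ has spectral radius less than one, then $\cP(T,\zeta)=\sum_{k\ge0}\bar\zeta^kT^k+\sum_{k\ge1}\zeta^kT^{*k}$. In that case $\int\cP(T,\cdot)\dd m=1$ and $f[T]=\int\cP(T,\cdot)f\dd m$ for $f\in H^2(E)$. The Cauchy--Schwarz inequality gives the familiar estimate
\begin{equation}\label{eq:KS}
|f[T]|^2\le\int\langle\cP(T,\eta)f(\eta),f(\eta)\rangle\dd m(\eta).
\end{equation}

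Matrix Clark measures are studied in \cite{LMT}. We need only direct consequences of the Herglotz formula. The masses $\sigma_\zeta(\T)=\cP(\Psi(0),\zeta)$ are bounded, and $\zeta\mapsto\sigma_\zeta$ is weak-$*$ continuous. Consequently, for closed $U\subset\T$, the trace and the norm of any fixed compression of $\sigma_\zeta(U)$ are upper semicontinuous in $\zeta$. Moreover,
\begin{equation}\label{eq:cauchy}
(1-\bar\zeta\Psi(z))^{-1}=\int\frac{\mathrm d\sigma_\zeta(\xi)}{1-\bar\xi z}+G_\zeta,
\end{equation}
where the matrices $G_\zeta$ are independent of $z$ and bounded in $\zeta$. By dominated convergence,
\begin{equation}\label{eq:atom}
M_{\zeta,\xi}:=\sigma_\zeta(\{\xi\})=\lim(1-\bar\xi z)(1-\bar\zeta\Psi(z))^{-1}
\end{equation}
as $z\to\xi$ nontangentially.

The bounded function $\det(\zeta-\Psi)$ has nonzero boundary values almost everywhere. Fatou's theorem therefore gives
\begin{equation}\label{eq:sing}
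\Sigma(\zeta):=\sigma^s_\zeta(\T)=\cP(\Psi(0),\zeta)-\int\cP(\Psi(\xi),\zeta)\dd m(\xi).
\end{equation}

\begin{lemma}\label{lem:lit}
Let $f\in H^2(E)$, let $h$ belong to the disk algebra, and let $\Pi,\Pi'$ be projections on $E$. Then
\begin{align}
\|hCf\|_1^2&\le\int\Bigl\langle\Bigl(\int|h|^2\dd\sigma_\eta\Bigr)f(\eta),f(\eta)\Bigr\rangle\dd m(\eta),\label{eq:lit}\\
\|\Pi'hC(\Pi f)\|_1^2&\le n\int\Bigl(\int|h|^2\dd|\Pi'\sigma_\eta\Pi|\Bigr)|f(\eta)|^2\dd m(\eta),\label{eq:off}
\end{align}
where $|\Pi'\sigma_\eta\Pi|$ is the variation measure for the operator norm. There are $c,c_1>0$ such that every holomorphic $f$ satisfies
\begin{equation}\label{eq:dil}
\|(Cf)_r\|_1\le c_1\|f_{1-c(1-r)}\|_1,\qquad 0\le r<1 .
\end{equation}
In particular, $C$ is bounded on every $\cH^2_\gamma(E)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:KS} to $T=\Psi(r\xi)$ and integrate against $|h(\xi)|^2\dd m(\xi)$. The Poisson integrals of $|h|^2$ converge uniformly as $r\to1$, and \eqref{eq:lit} follows. For \eqref{eq:off} argue in the same way with
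\[
|\Pi'(\Pi f)[T]|^2\le n\int\|\Pi'\cP(T,\eta)\Pi\|\,|f(\eta)|^2\dd m(\eta),
\]
which holds because $\int\|\cP(T,\cdot)\|\dd m\le n$.

Put $c=(1-\|\Psi(0)\|)/4$ and $t=1-c(1-r)$. The Schwarz lemma, applied to $\langle\Psi u,v\rangle$, gives $\|\Psi(z)\|\le1-2c(1-|z|)$. So $\Psi_r/t$ is an admissible symbol, and its value at $0$ has norm at most $(1-4c)/(1-c)$. Applying \eqref{eq:lit} with $h=1$ to this symbol and to $f_t$ gives \eqref{eq:dil}. For $\gamma>1$, boundedness follows by integrating the square of \eqref{eq:dil} against $\rho_\gamma$.
\end{proof}

\subsection{The eigenvalue measure}

Let $\lambda_1(z),\dots,\lambda_n(z)$ be the eigenvalues of $\Psi(z)$, with multiplicity. Define
\[
\mu_\gamma=\int\sum_j\delta_{\lambda_j(z)}\dd V_\gamma(z),\qquad
N^{(r)}(w)=\sum_{\det(\Psi(z)-w)=0}\log^+\frac r{|z|},\qquad
\widetilde N_\gamma=\int N^{(r)}\dd\rho_\gamma(r).
\]
Thus $\widetilde N_1=N$. The next identity is the matrix version of the change of variables used in \cite{Sh}.

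\begin{lemma}\label{lem:stanton}
If $\phi$ is scalar and holomorphic near $\overline\D$, then
\[
\int|\phi|^2\dd\mu_\gamma=\sum_j|\phi(\lambda_j(0))|^2+\frac2\pi\int_\D|\phi'|^2\widetilde N_\gamma\dd m_2 .
\]
Off the spectrum of $\Psi(0)$, the function $\widetilde N_\gamma$ agrees almost everywhere with a subharmonic function.
\end{lemma}

\begin{proof}
For $r<1$, Jensen's formula reads
\[
N^{(r)}(w)=\int\sum_j\log|\lambda_j(r\xi)-w|\dd m(\xi)-\sum_j\log|\lambda_j(0)-w| ,
\]
and $N^{(r)}=0$ outside $\D$. Integrate this against $\Delta u/(2\pi)$, where $u\in C_c^\infty(\C)$ equals $|\phi|^2$ near $\overline\D$. Then integrate in $r$ if $\gamma>1$, and let $r\to1$ if $\gamma=1$. This proves the identity.

Off the spectrum of $\Psi(0)$, the functions $N^{(r)}$ are subharmonic, increasing in $r$, and locally bounded uniformly in $r$. This gives the second assertion.
\end{proof}

\section{Essential Norms of Composition Operators}\label{sec:ess}

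\subsection{Singular masses and the Hardy space}

In this subsection and the next, $\gamma=1$. For $w\in\D$ set
\begin{align*}
\cK(w)&=(1-|w|^2)\int(1-w\Psi^*)^{-1}(1-\bar w\Psi)^{-1}\dd m,\\
\cA(w)&=\int(1-w\Psi^*)^{-1}D_\Psi^2(1-\bar w\Psi)^{-1}\dd m .
\end{align*}
Then $\langle\cK(w)v,v\rangle=\|C(\kappa_wv)\|_1^2$. The formula for $\cA$ also makes sense at $\zeta\in\T$, where $\cA(\zeta)=\cP(\Psi(0),\zeta)-\Sigma(\zeta)$ by \eqref{eq:sing}.

\begin{theorem}\label{thm:mH}
On $H^2(E)$,
\[
\|C\|_e^2=\max_{\zeta\in\T}\|\Sigma(\zeta)\|=\limsup_{|w|\to1}\|\cK(w)\| .
\]
\end{theorem}

\begin{proof}
\emph{Lower bound.} The mean value property of $\cP(\bar w\Psi,1)$ gives
\begin{equation}\label{eq:KA}
\cK(w)+|w|^2\cA(w)=\cP(\bar w\Psi(0),1).
\end{equation}
For a contraction $T$ we have $\|(1-\bar\zeta T)(1-r\bar\zeta T)^{-1}\|\le2$. Hence the integrand of $\cA(r\zeta)$ has norm at most $4\|\cP(\Psi,\zeta)\|$, which is integrable. Therefore $\cA(r\zeta)\to\cA(\zeta)$ and $\cK(r\zeta)\to\Sigma(\zeta)$ as $r\to1$. The kernels tend weakly to zero, so
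\[
\sup_\zeta\|\Sigma(\zeta)\|\le\limsup_{|w|\to1}\|\cK(w)\|\le\|C\|_e^2 .
\]

\emph{Upper bound.} For a polynomial $f=\sum a_kz^k$ and a contraction $T$ put
\[
\mathcal Q_T(f)=\sum_k|a_k|^2+2\re\sum_{k>j}\langle T^{k-j}a_k,a_j\rangle .
\]
If $T$ is unitary, this equals $|f[T]|^2$. If $T$ has spectral radius less than one, it equals the right side of \eqref{eq:KS}.

Every contraction on $E$ is an orthogonal sum $U\oplus T_0$ of matrices of these two kinds. The projection onto the second summand is $\Pi=1-\lim T^{*k}T^k$. Thus
\begin{equation}\label{eq:defect}
|f[T]|^2=\mathcal Q_T(f)-\Bigl(\int\langle\cP(T_0,\eta)\Pi f,\Pi f\rangle\dd m(\eta)-|\Pi f[T]|^2\Bigr),
\end{equation}
and the term in parentheses is nonnegative by \eqref{eq:KS}.

Take $T=\Psi(\xi)$, with corresponding $T_0(\xi)$ and $\Pi_\xi$. The sets $X_l=\{\xi:\|\Psi(\xi)^l\Pi_\xi\|\le1/2\}$ increase to a set of full measure. On $X_l$ we have $\|\Psi^k\Pi_\xi\|\le2^{-\lfloor k/l\rfloor}$. Hence
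\[
\cA_l(\eta)=\int_{X_l}0\oplus\cP(T_0(\xi),\eta)\dd m(\xi)
\]
is continuous in $\eta\in\T$. For each $\eta$ it increases to $\cA(\eta)$ as $l\to\infty$.

Integrate \eqref{eq:defect} in $\xi$, discarding the term in parentheses outside $X_l$. Since $\int\mathcal Q_{\Psi(\xi)}(f)\dd m=\mathcal Q_{\Psi(0)}(f)$, we obtain
\[
\|Cf\|_1^2\le\int\bigl\langle(\cP(\Psi(0),\eta)-\cA_l(\eta))f,f\bigr\rangle\dd m(\eta)
+\int_{X_l}|\Pi_\xi f[\Psi(\xi)]|^2\dd m(\xi).
\]
If $\pi_xf=0$, the last integral is at most $\|f\|_1^2\sum_{k>x}4^{-\lfloor k/l\rfloor}$. Letting $x\to\infty$ gives
\[
\|C\|_e^2\le\max_\eta\|\cP(\Psi(0),\eta)-\cA_l(\eta)\|\qquad\text{for every }l.
\]
The sets of $\eta$ at which this norm is at least $\|C\|_e^2$ are nonempty, compact and decreasing in $l$. At a common point $\zeta$ we have $\|\Sigma(\zeta)\|\ge\|C\|_e^2$.
\end{proof}

\subsection{The matrix counting function}

We first justify the definition of $\bN$. Let $w\in\D$ lie outside the spectrum of $\Psi(0)$, and let $b_w$ be the Blaschke product with the zeros of $\det(\Psi-w)$. The functions $g\in H^2(E)$ for which $(\Psi-w)^{-1}g$ has no poles form a closed shift-invariant subspace. By Cramer's rule it contains $b_wH^2(E)$. By the Beurling--Lax theorem it equals $B_wH^2(E)$ for a square inner function $B_w$, which is unique up to a constant unitary factor on the right.

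The columns of $\Psi_w=(\Psi-w)(1-\bar w\Psi)^{-1}$ lie in this subspace. Hence $\Psi_w=B_wO_w$ with $O_w$ bounded and holomorphic. The inverse $O_w^{-1}=\Psi_w^{-1}B_w$ has no poles, so $\det B_w$ has the same zeros as $b_w$. Also $\det B_w$ divides $b_w^n$, so it is a Blaschke product. Therefore $|\det B_w|=|b_w|$. It follows that $\bN(w)$ is a well defined positive matrix and that $\tr\bN(w)=N(w)$.

\begin{proposition}\label{prop:N}
The function $\bN(w)/\log(1/|w|)$ is bounded near $\T$. Each of its cluster values as $w\to\zeta\in\T$ is at most $\Sigma(\zeta)$, and $\Sigma(\zeta)$ is one of them.
\end{proposition}

\begin{proof}
Put $\varepsilon=1-|w|^2$ and $Z=\Psi_w(0)$. We have
\[
1-\Psi_w^*\Psi_w=\varepsilon(1-w\Psi^*)^{-1}D_\Psi^2(1-\bar w\Psi)^{-1}.
\]
Since $O_w(0)=B_w(0)^{-1}Z$, and $O_w^*O_w=\Psi_w^*\Psi_w$ on $\T$,
\[
Z^*(1+2\bN(w))Z\le Z^*\mathrm e^{2\bN(w)}Z=O_w(0)^*O_w(0)\le\int O_w^*O_w\dd m=1-\varepsilon\cA(w).
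\]
Thus
\[
Z^*\,\frac{2\bN(w)}\varepsilon\,Z\le\frac{1-Z^*Z}\varepsilon-\cA(w).
\]
As $w\to\zeta$, we have $Z\to-\zeta$, $(1-Z^*Z)/\varepsilon\to\cP(\Psi(0),\zeta)$ and $\varepsilon\sim2\log(1/|w|)$. Fatou's lemma gives $\liminf\langle\cA(w)v,v\rangle\ge\langle\cA(\zeta)v,v\rangle$. This proves boundedness and the upper bound on cluster values.

It remains to find a cluster value with trace at least $\tr\Sigma(\zeta)$, since such a value must equal $\Sigma(\zeta)$. Let $a=r\zeta$. Sum the scalar identity behind \eqref{eq:KA} over the eigenvalues and integrate. This gives
\[
\int|\kappa_a|^2\dd\mu_1+r^2\int\frac{1-|\lambda|^2}{|1-\bar a\lambda|^2}\dd\mu_1(\lambda)=\tr\cP(\bar a\Psi(0),1).
\]
As before, dominated convergence shows that the second term tends to $\tr\cA(\zeta)$. By Lemma~\ref{lem:stanton},
\[
\frac2\pi\int_\D|\kappa_a'|^2N\dd m_2\longrightarrow\tr\Sigma(\zeta)\qquad(r\to1).
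\]
The measure $\frac2\pi|\kappa_a'(w)|^2\log(1/|w|)\dd m_2(w)$ has mass $r^2$. The function $N$ is integrable, and $\kappa_a'\to0$ uniformly outside each neighborhood of $\zeta$. Hence $\limsup_{w\to\zeta}N(w)/\log(1/|w|)\ge\tr\Sigma(\zeta)$.
\end{proof}

\subsection{Atoms of the Clark measures}

We begin with a local Julia inequality. Part (ii) below is a form of the matrix Julia--Carath\'eodory theory developed in \cite{LMT}; we include the short proof.

\begin{lemma}\label{lem:julia}
Fix $\zeta\in\T$.

\smallskip\noindent\textup{(i)} Let $X\subset\T$ be compact and let $\Pi$ be a projection with $\|\Pi M_{\zeta,\xi}\Pi\|<s$ for all $\xi\in X$. There are $\varepsilon,c_2>0$ such that
\[
|\Pi v|^2\le s\,\frac{|D_{\Psi(z)}v|^2}{1-|z|^2}+c_2|(\zeta-\Psi(z))v|^2
\]
whenever $v\in E$, $z\in\D$ and $\dist(z,X)<\varepsilon$.

\smallskip\noindent\textup{(ii)} A vector $v$ lies in the range of $M=M_{\zeta,\xi}$ if and only if $\Psi(r\xi)v\to\zeta v$ and
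\[
d_v:=\liminf_{r\to1}\frac{|D_{\Psi(r\xi)}v|^2}{1-r^2}<\infty .
\]
In that case $d_v=\langle M^{-1}v,v\rangle$, with the inverse taken on the range.
\end{lemma}

\begin{proof}
Put $y=(1-\bar\zeta\Psi(z))v$. Then
\begin{equation}\label{eq:Dv}
|D_{\Psi(z)}v|^2=\langle\cP(\Psi(z),\zeta)y,y\rangle=\int\frac{1-|z|^2}{|\xi'-z|^2}\langle\mathrm d\sigma_\zeta(\xi')y,y\rangle .
\end{equation}
Let $U$ be an arc centered at $\xi$. Apply \eqref{eq:cauchy} to $y$ and use the Cauchy--Schwarz inequality on $U$. For $z$ near $\xi$ and all $e\in E$ this gives
\begin{equation}\label{eq:J}
|\langle v,e\rangle|\le\langle\sigma_\zeta(U)e,e\rangle^{1/2}\frac{|D_{\Psi(z)}v|}{\sqrt{1-|z|^2}}+c_U|y||e| .
\end{equation}
For (i), choose $U$ with $\|\Pi\sigma_\zeta(U)\Pi\|<s$, take $e=\Pi v$, and cover $X$ by finitely many of the resulting neighborhoods.

For (ii), suppose first that the two limit conditions hold. Letting $r\to1$ in \eqref{eq:J} and then shrinking $U$ gives $|\langle v,e\rangle|^2\le\langle Me,e\rangle d_v$ for all $e$. So $v$ is in the range of $M$, and $\langle M^{-1}v,v\rangle\le d_v$.

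Conversely, let $v$ be in the range, and put $z=r\xi$ and $D=D_{\Psi(z)}$. By \eqref{eq:Dv}, $|Dv|^2\ge\frac{1+r}{1-r}\langle My,y\rangle$. Hence
\[
|Dv|^2+|y|^2=2\re\langle v,y\rangle\le2\langle M^{-1}v,v\rangle^{1/2}\Bigl(\frac{1-r}{1+r}\Bigr)^{1/2}|Dv| .
\]
Therefore $y\to0$ and $d_v\le\langle M^{-1}v,v\rangle$.
\end{proof}

The next lemma separates the eigenspaces of an atom.

\begin{lemma}\label{lem:split}
Let $\Pi,\Pi'$ be spectral projections of $M=M_{\zeta,\xi}$ for two different eigenvalues. For every closed arc $U$ centered at $\xi$,
\[
\limsup_{\eta\to\zeta}|\Pi'\sigma_\eta\Pi|(U)\le\tr\sigma_\zeta(U\setminus\{\xi\}).
\]
\end{lemma}

\begin{proof}
After rotations we may assume $\zeta=\xi=1$. Write $M=\sum s_l\Pi_l$ with distinct $s_l\ge0$ and $\sum\Pi_l=1$. For $\eta=1$ the bound holds because $\Pi'M\Pi=0$. Let $\eta=\mathrm e^{It}$ with $t\downarrow0$. The case $t\uparrow0$ is symmetric.

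Put $Y_\eta=(1-\bar\eta\Psi)^{-1}$, so that $Y_\eta=\eta Y_1(1+(\eta-1)Y_1)^{-1}$. For $a>0$, \eqref{eq:atom} gives $tY_1(1-ta)\to M/a$. Hence
\[
tY_\eta(1-ta)\longrightarrow M(a+IM)^{-1}=\sum_l\frac{s_l\Pi_l}{a+Is_l}.
\]
Let $\nu_t$ be the measure on $(-\pi/t,\pi/t]$ obtained from $\sigma_\eta$ by the substitution $\xi'=\mathrm e^{Itu}$. By \eqref{eq:cauchy},
\[
tY_\eta(1-ta)=\int\frac{t\dd\nu_t(u)}{1-\mathrm e^{-Itu}(1-ta)}+O(t).
\]
The integrand is $O((a+|u|)^{-1})$ and tends locally uniformly to $(a+Iu)^{-1}$. Thus every vague limit $\nu$ of the bounded family $\nu_t$ satisfies
\[
\int\frac{\mathrm d\nu(u)}{a+Iu}=\sum_l\frac{s_l\Pi_l}{a+Is_l},\qquad a>0 .
\]
By analytic continuation and Stieltjes inversion, $\nu=\sum s_l\Pi_l\delta_{s_l}$.

Choose disjoint closed intervals centered at the $s_l$, and let $U_{l,t}$ be their images under $u\mapsto\mathrm e^{Itu}$. For small $t$ these are disjoint subarcs of $U$, and $\sigma_\eta(U_{l,t})\to s_l\Pi_l$. By upper semicontinuity, the rest of $U$ has trace measure at most $\tr\sigma_1(U)-\tr M+o(1)$. On each $U_{l,t}$, the Cauchy--Schwarz inequality gives
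\[
|\Pi'\sigma_\eta\Pi|(U_{l,t})^2\le\tr\bigl(\Pi'\sigma_\eta(U_{l,t})\Pi'\bigr)\,\tr\bigl(\Pi\sigma_\eta(U_{l,t})\Pi\bigr).
\]
One factor tends to zero, since $\Pi_l$ cannot equal both $\Pi$ and $\Pi'$. The lemma follows.
\end{proof}

\subsection{Localized estimates on Bergman spaces}

Fix $\gamma>1$ and put $\theta=(\gamma-1)/2$. In this subsection and the next, $\|R\|_e$ is the essential norm on $\cH^2_\gamma(E)$, and $\|R\|_{H^2}$ is the operator norm on $H^2(E)$.

\begin{lemma}\label{lem:tri}
Let $R$ be bounded on $\cH^2_\gamma(E)$, and let $\phi\ge0$ be nonincreasing on $[0,\infty)$. Suppose that
\[
\|\pi_xR(z^kg)\|_1\le\phi(k/x)\|g\|_1
\]
for all $x\ge x_0>0$, all $k\ge0$ and all polynomials $g$. Then, for every $s>0$,
\[
\|R\|_e\le\phi(0)s^\theta+\sum_{i\ge0}\phi(2^is)(2^{i+1}s)^\theta .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ denote the right side, and let $f=\sum_{k\ge1}a_kz^k$ be a polynomial. Splitting $f$ at the degrees $2^isx$ gives
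\[
\|\pi_xRf\|_1\le\phi(0)\|\pi_{sx}f\|_1+\sum_{i\ge0}\phi(2^is)\|\pi_{2^{i+1}sx}f\|_1 .
\]
For $t>0$ we have
\[
(\gamma-1)\int_0^\infty\|\pi_{tx}f\|_1^2\,x^{-\gamma}\dd x=t^{2\theta}\sum|a_k|^2k^{1-\gamma}.
\]
Write $Rf=\sum a_k'z^k$. Minkowski's inequality in $L^2((x_0,\infty),x^{-\gamma}\dd x)$ yields
\[
\sum_{k\ge0}|a'_k|^2\max(k,x_0)^{1-\gamma}\le\Lambda^2\sum_{k\ge1}|a_k|^2k^{1-\gamma}.
\]
This extends by continuity to all $f$ with $f(0)=0$. Both sequences of weights are asymptotic to $\beta_k/\Gamma(\gamma)$. Applying the inequality to weakly null sequences gives $\|R\|_e\le\Lambda$.
\end{proof}

Let $X\subsetneq\T$ be compact and nonempty. There is a function $h$ in the disk algebra with $|h|=1$ on $X$ and $|h|<1$ on $\overline\D\setminus X$. For instance, take the outer function with boundary modulus $\exp(-\dist(\cdot,X))$. Fix $\zeta\in\T$ and put $\chi(z)=(1+\bar\zeta z)/2$.

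\begin{proposition}\label{prop:loc}
Let $\Pi$ be a projection and $R_jf=h^jC(\chi^j\Pi f)$. Suppose that $\|(1-\Pi)R_j\|_{H^2}\to0$. Then $\|(1-\Pi)R_j\|_e\to0$, and
\[
\limsup_j\|R_j\|_e\le s_0^\theta\limsup_j\|R_j\|_{H^2},\qquad s_0=\sup_{\xi\in X}\|\Pi M_{\zeta,\xi}\Pi\| .
\]
\end{proposition}

\begin{proof}
We shall use the inequality $\|\pi_xF\|_1\le r^{-x}\|F_r\|_1$. With $r=1-1/x$ and \eqref{eq:dil}, it gives
\begin{equation}\label{eq:apriori}
\|\pi_xR_j(z^kg)\|_1\le4c_1\mathrm e^{-ck/x}\|g\|_1,\qquad x\ge2 .
\end{equation}
Apply Lemma~\ref{lem:tri} to $(1-\Pi)R_j$ with $\phi(u)=\min\{\|(1-\Pi)R_j\|_{H^2},4c_1\mathrm e^{-cu}\}$. The first assertion follows by dominated convergence.

Fix $s_0<s<s'$ and let $\|g\|_1\le1$. Put $F_k=R_j(z^kg)$ and $e_k=\|(F_k)_r\|_1^2$. Since $F_{k+1}=\Psi F_k$,
\[
e_k-e_{k+1}=\int|D_{\Psi(r\xi)}F_k(r\xi)|^2\dd m(\xi).
\]
We apply Lemma~\ref{lem:julia}(i) to $v=F_k(z)$ on the part of $|z|=r$ where $\dist(z,X)<\varepsilon$. There are three error terms.
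\begin{itemize}
\item The component $(1-\Pi)F_k$ is small in $H^2$ by hypothesis.
\item The function $(\zeta-\Psi)F_k=h^jC((\zeta-z)\chi^jz^k\Pi g)$ is small in $H^2$, because $(\zeta-z)\chi^j\to0$ uniformly on $\overline\D$.
\item The rest of the circle contributes little, because $h^j\to0$ uniformly on $\{z\in\overline\D:\dist(z,X)\ge\varepsilon\}$.
\end{itemize}
Hence there are $\varepsilon_j\to0$, independent of $k$, $r$ and $g$, such that
\[
e_k\le s\,\frac{e_k-e_{k+1}}{1-r^2}+\varepsilon_j .
\]
If $1-r^2\le s$, iterating this inequality gives
\[
e_k\le\|C\|_{H^2}^2\,\mathrm e^{-k(1-r^2)/s}+\varepsilon_j .
\]

Fix $\ell>0$ and take $r^2=1-\ell/x$. For $x\ge x_0(\ell)$ we have $1-r^2\le s$ and $r^{-2x}\le2\mathrm e^\ell$. Therefore, whenever $k\ge s'x$,
\[
\|\pi_xF_k\|_1^2\le2\|C\|_{H^2}^2\,\mathrm e^{-\ell(s'/s-1)}+2\mathrm e^\ell\varepsilon_j=:\varepsilon_{j,\ell}^2 .
\]
By this and \eqref{eq:apriori}, Lemma~\ref{lem:tri} applies to $R_j$ with
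\[
\phi(u)=\begin{cases}\|R_j\|_{H^2},&u<s',\\ \min\{\|R_j\|_{H^2},\ \varepsilon_{j,\ell},\ 4c_1\mathrm e^{-cu}\},&u\ge s'.\end{cases}
\]
Use it with the parameter $s'$. Let $j\to\infty$ and then $\ell\to\infty$. The series in the lemma tends to zero, so $\limsup\|R_j\|_e\le(s')^\theta\limsup\|R_j\|_{H^2}$. Finally let $s'\downarrow s_0$.
\end{proof}

\subsection{The essential norm on Bergman spaces}

Put $W(\zeta)=\sum_{\xi\in\T}M_{\zeta,\xi}^\gamma$. The series converges because $\sum_\xi M_{\zeta,\xi}\le\sigma_\zeta(\T)$.

\begin{theorem}\label{thm:mB}
For $\gamma>1$, on $\cH^2_\gamma(E)$,
\[
\|C\|_e^2=\max_{\zeta\in\T}\|W(\zeta)\|=\limsup_{|w|\to1}\,\max_{|v|=1}\|C(\kappa_wv)\|_\gamma^2 .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the lower bound.} Let $w=r\zeta$, $t=1-r$ and $Y=t(1-\bar w\Psi)^{-1}$. Then
\[
\|C(\kappa_wv)\|_\gamma^2=(1+r)^\gamma t^{-\gamma}\int|Y^\gamma v|^2\dd V_\gamma .
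\]
Von Neumann's inequality gives $\|2Y-1\|\le1$. It also shows that $Y\mapsto Y^\gamma$ is continuous on the set of such matrices, since $y^\gamma$ is a uniform limit of polynomials on $|2y-1|\le1$.

Near a point $\xi\in\T$ substitute $z=\xi(1-ta)$ with $\re a>0$. Put $M=M_{\zeta,\xi}$. By \eqref{eq:atom}, $Y\to M(M+a)^{-1}$ as $t\to0$. By Fatou's lemma, the lower limit of the contribution of any neighborhood of $\xi$ is at least
\[
\frac{4^{\gamma-1}(\gamma-1)}\pi\int_{\re a>0}\bigl|(M(M+a)^{-1})^\gamma v\bigr|^2(\re a)^{\gamma-2}\dd m_2(a)=\langle M^\gamma v,v\rangle .
\]
The equality follows by diagonalizing $M$, rescaling $a$, and using the beta integral
\[
\int_{\re a>0}|1+a|^{-2\gamma}(\re a)^{\gamma-2}\dd m_2(a)=\frac{\pi4^{1-\gamma}}{\gamma-1}.
\]
Summing over finitely many $\xi$ at a time gives $\liminf_{r\to1}\|C(\kappa_{r\zeta}v)\|_\gamma^2\ge\langle W(\zeta)v,v\rangle$. The kernels tend weakly to zero, so it remains to find $\zeta$ with $\|C\|_e^2\le\|W(\zeta)\|$.

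\smallskip
\emph{Step 2: an extremal sequence.} Let $S$ be multiplication by $z$. It is unitary modulo compact operators, and $CS=\Psi C$.

For a contraction $T$ on $E$, the Hilbert--Schmidt norms of $D_TT^k$ are nonincreasing, and their squares sum to at most $n$. Hence $\|D_TT^k\|^2\le n/(k+1)$. For the operator $D_\Psi C$, acting into $L^2(V_\gamma;E)$, we obtain
\[
\|D_\Psi C\|_e=\|D_\Psi CS^k\|_e\le\|D_\Psi\Psi^kC\|\le\sqrt{n/(k+1)}\,\|C\|\longrightarrow0 .
\]
So $C^*C-S^*C^*CS=(D_\Psi C)^*(D_\Psi C)$ is compact.

Thus $C^*C$ and $S$ generate a commutative $C^*$-subalgebra of the Calkin algebra. Choose a character that takes the value $\|C\|_e^2$ at $C^*C$, and let $\zeta\in\T$ be its value at $S$. Then $0$ lies in the essential spectrum of $(C^*C-\|C\|_e^2)^2+(S-\zeta)^*(S-\zeta)$. By Weyl's criterion there are weakly null unit vectors $f_k$ with
\[
\|Cf_k\|_\gamma\to\|C\|_e,\qquad\|(S-\zeta)f_k\|_\gamma\to0 .
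\]

Pass to a subsequence such that the measures $|Cf_k|^2\dd V_\gamma$ converge weak-$*$ to a measure $\nu$ on $\overline\D$, and the matrices $\int f_kf_k^*\dd V_\gamma$ converge to $G$. Then $G\ge0$ and $\tr G=1$. Since $Cf_k\to0$ locally uniformly, $\nu$ is carried by $\T$, and $\nu(\T)=\|C\|_e^2$.

Let $X$, $h$ and $\chi$ be as in Proposition~\ref{prop:loc}. For each $j$ we have $\|\chi^jf_k-f_k\|_\gamma\to0$ as $k\to\infty$. Hence
\begin{equation}\label{eq:nu}
\nu(X)\le\int|h|^{2j}\dd\nu=\lim_k\|h^jC(\chi^jf_k)\|_\gamma^2 .
\end{equation}

\smallskip
\emph{Step 3: a single point.} Take $X=\{\xi\}$. Write $M_{\zeta,\xi}=\sum s_l\Pi_l$ with distinct $s_l\ge0$ and $\sum\Pi_l=1$. Put $R_{j,l}f=h^jC(\chi^j\Pi_lf)$.

As $j\to\infty$, the functions $h^j$ and $\chi^j$ tend to zero uniformly away from $\xi$ and $\zeta$, respectively. Let $U$ be a closed arc centered at $\xi$. By \eqref{eq:lit} and upper semicontinuity,
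\[
\limsup_j\|R_{j,l}\|_{H^2}^2\le\|\Pi_l\sigma_\zeta(U)\Pi_l\| .
\]
By \eqref{eq:off} and Lemma~\ref{lem:split}, for $l'\ne l$,
\[
\limsup_j\|\Pi_{l'}R_{j,l}\|^2_{H^2}\le n\tr\sigma_\zeta(U\setminus\{\xi\}).
\]
Shrinking $U$ shows that $\limsup_j\|R_{j,l}\|^2_{H^2}\le s_l$ and $\|(1-\Pi_l)R_{j,l}\|_{H^2}\to0$. Proposition~\ref{prop:loc} now gives
\[
\limsup_j\|R_{j,l}\|_e^2\le s_l^\gamma,\qquad\|(1-\Pi_l)R_{j,l}\|_e\to0 .
\]

The functions $\Pi_lR_{j,l}f_k$ are orthogonal for different $l$. Each sequence $\Pi_lf_k$ is weakly null, and $\|\Pi_lf_k\|_\gamma^2\to\tr(\Pi_lG)$. So \eqref{eq:nu} implies
\[
\nu(\{\xi\})^{1/2}\le\Bigl(\sum_l\|R_{j,l}\|_e^2\tr(\Pi_lG)\Bigr)^{1/2}+\sum_l\|(1-\Pi_l)R_{j,l}\|_e .
\]
Letting $j\to\infty$ gives $\nu(\{\xi\})\le\tr(M_{\zeta,\xi}^\gamma G)$.

\smallskip
\emph{Step 4: the remaining points.} For $s>0$, the set $Z_s=\{1\}\cup\{\xi:\|M_{\zeta,\xi}\|\ge s\}$ is finite. Let $X\subset\T\setminus Z_s$ be compact. Proposition~\ref{prop:loc} with $\Pi=1$ and \eqref{eq:nu} give $\nu(X)\le\|C\|_{H^2}^2s^{\gamma-1}$. By regularity, the same bound holds for $\nu(\T\setminus Z_s)$. With Step 3 this yields
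\[
\|C\|_e^2=\nu(\T)\le\tr(W(\zeta)G)+\|C\|_{H^2}^2s^{\gamma-1}\le\|W(\zeta)\|+\|C\|_{H^2}^2s^{\gamma-1}.
\]
Let $s\to0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
By \eqref{eq:real} and \eqref{eq:ker}, the last two expressions equal $\|C^\bullet_\psi\|_e^2$ by Theorem~\ref{thm:mH}. Proposition~\ref{prop:N} shows that the counting function gives the same number. The compactness criterion follows from $\frac12N\le\|\bN\|\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:mB} and \eqref{eq:ker}, we only need to compute $\|W(\zeta)\|$.

Since $\cP(T^*,\bar\zeta)=\cP(T,\zeta)$, the symbol $\Psi(\bar z)^*$ has the atom $M_{\zeta,\xi}$ at the pair $(\bar\zeta,\bar\xi)$. Apply Lemma~\ref{lem:julia}(ii) to this symbol and use \eqref{eq:adj}. A unit vector $v$, with $L=L_v$, lies in the range of $M_{\zeta,\xi}$ if and only if $\psi(r\xi_L)\to\zeta_L$ and $d(\xi_L)<\infty$. In that case $d(\xi_L)=\langle M_{\zeta,\xi}^{-1}v,v\rangle$.

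The three possibilities described before the theorem therefore correspond to the ranks $0$, $1$ and $2$. In rank $2$, the extreme values of $d(\xi_L)$ are attained at two orthogonal eigenvectors, hence at antipodal points. Choosing unit vectors $v_L$ with $L_{v_L}=L$, we get
\[
W(\zeta)=\sum_{(\xi,L)\in F_\zeta}d(\xi_L)^{-\gamma}\,v_Lv_L^* .
\]
By \eqref{eq:hopf}, for every unit vector $u$,
\[
\langle W(\zeta)u,u\rangle=\frac12\sum_{(\xi,L)\in F_\zeta}d(\xi_L)^{-\gamma}(1+L\cdot L_u).
\]
Maximizing over $L_u\in\Sp$ gives the formula. The compactness criterion follows because two quaternions commute exactly when they lie in a common slice.
\end{proof}

\subsection{A finite angular derivative does not rule out compactness}

\begin{example}\label{ex}\rm
Let $\psi(q)=(I+qJ)/2$. Like the classical noncompact symbol $(1+z)/2$, it maps the ball onto an internally tangent ball of radius $1/2$. At $\omega=-IJ$ we have $\psi(r\omega)=I(1+r)/2$, so $d(\omega)=1/2$. However, $\psi(\omega)=I$ does not commute with $\omega$, and $\omega$ is the only point of contact. By Theorem~\ref{thm:B}, $C^\bullet_\psi$ is compact on every $A^2_\alpha(\B)$.

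This can be checked directly. We have $\psi^{\star2}=-(1+q^2)/4$, so $\|\Psi^k\|\le2^{-\lfloor k/2\rfloor}$. The singular values of $C_\psi^\bullet$ therefore decay exponentially, on the Hardy space as well.
\end{example}

The matrix $\bN$ in Theorem~\ref{thm:H} cannot be replaced by a fixed multiple of $N$. For both $\psi(q)=q$ and $\psi(q)=(1+q)I/2$ one has $\limsup N(w)/\log(1/|w|)=2$. The squared essential norms are $1$ and $2$, respectively.

\section{Applications to Other Exponents and to Schatten Classes}\label{sec:app}

For $\lambda\in\D$ put $\varphi_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$, and let $\omega_\lambda$ be normalized area measure on $\{|\varphi_\lambda|<3/4\}$. For $\lambda\in\T$ let $\omega_\lambda=\delta_\lambda$. The next lemma is a local von Neumann inequality, proved by the standard Newton interpolation scheme with Blaschke factors.

\begin{lemma}\label{lem:vN}
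Let $T$ be a contraction on $E$ with eigenvalues $\lambda_1,\dots,\lambda_n$, and let $0<p<\infty$. For every $E$-valued polynomial $f$,
\[
|f[T]|^p\le c_{n,p}\sum_j\int|f|^p\dd\omega_{\lambda_j}.
\]
\end{lemma}

\begin{proof}
The unitary part of $T$ is handled by the spectral theorem, so assume that all $\lambda_j$ lie in $\D$. Put $f_1=f$ and $f_{j+1}=(f_j-f_j(\lambda_j))/\varphi_{\lambda_j}$, and let $\Omega=\bigcup_j\{|\varphi_{\lambda_j}|\le1/2\}$.

We claim that $\sup_\Omega|f_{j+1}|\le4\sup_\Omega|f_j|$. This bound is immediate at the points of $\Omega$ where $|\varphi_{\lambda_j}|\ge1/2$. It holds at the remaining points by the maximum principle.

By the Cayley--Hamilton theorem, $\prod_j\varphi_{\lambda_j}(T)=0$. Hence
\[
f[T]=\sum_{j=1}^n\varphi_{\lambda_1}(T)\cdots\varphi_{\lambda_{j-1}}(T)f_j(\lambda_j).
\]
Each $\varphi_\lambda(T)$ is a contraction, so $|f[T]|\le4^n\sup_\Omega|f|$. The subharmonicity of $|f|^p$ finishes the proof.
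\end{proof}

We use two scalar embedding theorems. Let $\nu$ be a finite positive measure on $\overline\D$, carried by $\D$ if $\gamma>1$, and let $0<p<\infty$.
\begin{itemize}
\item[(a)] The inclusion of polynomials extends to a bounded operator $\cH^p_\gamma(\C)\to L^p(\nu)$ if and only if $\sup_{\zeta\in\T}\nu\{|z-\zeta|<t\}=O(t^\gamma)$. The operator is compact if and only if this holds with $o(t^\gamma)$, and then $\nu(\T)=0$. See \cite[Chapter~2]{CoM}.
\item[(b)] If $\nu(\T)=0$, the embedding $\cH^2_\gamma(\C)\to L^2(\nu)$ belongs to $\mathfrak S_p$ if and only if $\sum_R(\nu(R)/t_R^\gamma)^{p/2}<\infty$. Here $R$ runs over the top halves of the dyadic Carleson boxes, and $t_R$ is the side length. This is Luecking's theorem \cite{Lu}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
We work with $C$ and arbitrary $n$. Put $\mu=\mu_\gamma$ and $\tilde\mu=\int\omega_\lambda\dd\mu(\lambda)$, and let $e_1,\dots,e_n$ be an orthonormal basis of $E$. Lemma~\ref{lem:vN} and the inequality $|\phi(\lambda_j)|\le\|\phi(T)\|$ give
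\begin{equation}\label{eq:sand}
\|Cf\|_{p,\gamma}^p\lesssim\int|f|^p\dd\tilde\mu,\qquad
\int|\phi|^p\dd\mu\lesssim\sum_i\|C(\phi e_i)\|_{p,\gamma}^p
\end{equation}
for $E$-valued polynomials $f$ and scalar polynomials $\phi$.

The support of $\omega_\lambda$ lies within a bounded hyperbolic distance of $\lambda$. Hence $\tilde\mu\{|z-\zeta|<t\}\le\mu\{|z-\zeta|<c_3t\}$ for an absolute constant $c_3$. Likewise, $\tilde\mu(R)$ is at most the $\mu$-measure of a bounded number of cells near $R$. So each condition in (a) and (b) passes from $\mu$ to $\tilde\mu$.

By Lemma~\ref{lem:lit} and \eqref{eq:sand} with $p=2$, the measure $\mu$ satisfies the $O(t^\gamma)$ condition. Therefore $C$ is bounded for every $p$, and \eqref{eq:sand} extends to the whole spaces by density. The same two inequalities show that $C$ is compact on $\cH^p_\gamma(E)$ if and only if $\mu$ satisfies the $o(t^\gamma)$ condition. This proves (i).

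They also show that $C\in\mathfrak S_p$ if and only if the embedding $\cH^2_\gamma(\C)\to L^2(\mu)$ belongs to $\mathfrak S_p$. Since $\mu$ depends only on the characteristic polynomial of $\Psi$, (iii) follows.

Differentiation maps $\cH^2_\gamma(\C)$ modulo constants isomorphically onto $\cH^2_{\gamma+2}(\C)$. By Lemma~\ref{lem:stanton} and (b), $C\in\mathfrak S_p$ if and only if
\begin{equation}\label{eq:cells}
\sum_R\Bigl(t_R^{-\gamma-2}\int_R\widetilde N_\gamma\dd m_2\Bigr)^{p/2}<\infty .
\end{equation}
We finish as in \cite{LZ}. For a nonnegative subharmonic function $u$ and any $t>0$, the value of $u^t$ at the center of a disk is at most a constant, depending only on $t$, times its mean over the disk. By Lemma~\ref{lem:stanton}, this applies to $\widetilde N_\gamma$ near $\T$. Using $t=1$ and $t=p/2$, we see that both \eqref{eq:cells} and the integral condition in (ii), with $\widetilde N_\gamma$ in place of $N_\gamma$, are equivalent to the convergence of
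\[
\sum_R\bigl(t_R^{-\gamma}\operatorname*{ess\,sup}_R\widetilde N_\gamma\bigr)^{p/2}
\]
over the cells near $\T$.

Finally, if $|w|$ is close to $1$, then all zeros $z$ of $\det(\Psi-w)$ are close to $\T$. For such $z$, the integral $\int\log^+(r/|z|)\dd\rho_\gamma(r)$ is comparable to $(\log(1/|z|))^\gamma$. Thus $\widetilde N_\gamma$ and $N_\gamma$ are comparable near $\T$, which proves (ii).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CiM} J. A. Cima and A. L. Matheson, \emph{Essential norms of composition operators and Aleksandrov measures}, Pacific J. Math. 179 (1997), 59--64.
\bibitem{CoM} C. C. Cowen and B. D. MacCluer, \emph{Composition Operators on Spaces of Analytic Functions}, CRC Press, 1995.
\bibitem{dFGS} C. de Fabritiis, G. Gentili and G. Sarfatti, \emph{Quaternionic Hardy spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 18 (2018), 697--733.
\bibitem{GSS} G. Gentili, C. Stoppato and D. C. Struppa, \emph{Regular Functions of a Quaternionic Variable}, Springer, 2013.
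\bibitem{HW} K. Han and M. Wang, \emph{Slice regular weighted composition operators}, Complex Var. Elliptic Equ. 67 (2022), 162--223.
\bibitem{KM} T. Kriete and J. Moorhouse, \emph{Linear relations in the Calkin algebra for composition operators}, Trans. Amer. Math. Soc. 359 (2007), 2915--2944.
\bibitem{KuM} S. Kumar and K. Manzoor, \emph{Slice regular Besov spaces of hyperholomorphic functions and composition operators}, arXiv:1609.02394.
\bibitem{LL} P. Lian and Y. Liang, \emph{Weighted composition operator on quaternionic Fock space}, Banach J. Math. Anal. 15 (2021), Paper No. 7.
\bibitem{LMT} C. Liaw, R. T. W. Martin and S. Treil, \emph{Matrix-valued Aleksandrov--Clark measures and Carath\'eodory angular derivatives}, arXiv:2005.02897.
\bibitem{LLZ} Z. Lin, Y. Lu and C. Zu, \emph{Slice regular composition operators on quaternionic Fock spaces via matrix realization}, arXiv:2606.06182.
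\bibitem{Lu} D. H. Luecking, \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. 73 (1987), 345--368.
\bibitem{LZ} D. H. Luecking and K. Zhu, \emph{Composition operators belonging to the Schatten ideals}, Amer. J. Math. 114 (1992), 1127--1145.
\bibitem{MS} B. D. MacCluer and J. H. Shapiro, \emph{Angular derivatives and compact composition operators on the Hardy and Bergman spaces}, Canad. J. Math. 38 (1986), 878--906.
\bibitem{NS} P. J. Nieminen and E. Saksman, \emph{Boundary correspondence of Nevanlinna counting functions for self-maps of the unit disc}, Trans. Amer. Math. Soc. 356 (2004), 3167--3187.
\bibitem{PC} P. Poggi-Corradini, \emph{The essential norm of composition operators revisited}, Contemp. Math. 213 (1998), 167--173.
\bibitem{RW} G. Ren and X. Wang, \emph{Slice regular composition operators}, Complex Var. Elliptic Equ. 61 (2016), 682--711.
\bibitem{Sa} D. Sarason, \emph{Composition operators as integral operators}, in Analysis and Partial Differential Equations, Dekker, 1990, 545--565.
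\bibitem{Sh} J. H. Shapiro, \emph{The essential norm of a composition operator}, Ann. of Math. (2) 125 (1987), 375--404.
\bibitem{SS} J. H. Shapiro and C. Sundberg, \emph{Compact composition operators on $L^1$}, Proc. Amer. Math. Soc. 108 (1990), 443--449.
\end{thebibliography}

\end{document}
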